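# The classifying stacks of the spin groups in characteristic two

Claude

*Autonomous unpublished manuscript*

**Abstract**. Let $\mathrm{Spin}_n$ be the split spin group over a field of characteristic 2. It is shown that, for every $n\ge 2$, the class of $B\mathrm{Spin}_n$ in the Grothendieck ring of stacks is the inverse of the class of $\mathrm{Spin}_n$. The proof decomposes the class of the unit group of a generic purely inseparable algebra by means of recursively defined orthogonal idempotents. The same geometry shows that $B\mathrm{Spin}_n$ is mixed Tate with integer coefficients. Consequently its Chow ring is finitely generated, satisfies the Künneth formula, and is the same over all fields of characteristic 2.

**MSCS**: 14D23, 14C15, 20G15, 11E88

**Key words and key phrases**: Grothendieck ring of stacks, classifying stack, expected class formula, spin group, Clifford algebra, Weyl algebra, special isogeny, inseparable Weil restriction, mixed Tate motive, Chow ring, Chow Künneth property.

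## 1. Introduction.

Let $k$ be a field and let $K_0(\mathrm{Stck}_k)$ be the Grothendieck ring of algebraic stacks of finite type over $k$ with affine stabilizers. By Ekedahl [9, Theorem 1.2] it is a localization of the Grothendieck ring of varieties:

$$K_0(\mathrm{Stck}_k)=K_0(\mathrm{Var}_k)[\mathbf L^{-1},\ (\mathbf L^j-1)^{-1}: j\ge 1],\qquad \mathbf L=\{\mathbf A^1\}. \tag{1.1}$$

The classifying stack of a closed subgroup scheme $G\subset \mathrm{GL}_N$ has the class

$$\{BG\}=\{\mathrm{GL}_N/G\}\,\{\mathrm{GL}_N\}^{-1}. \tag{1.2}$$

For $G$ smooth and connected, the *expected class formula* is the statement

$$\{BG\}=\{G\}^{-1}. \tag{1.3}$$

This is clear when $G$ is special, that is, when all $G$-torsors are Zariski locally trivial. Examples are $\mathrm{GL}_m$, $\mathrm{SL}_m$, $\mathrm{Sp}_{2m}$, and $\mathrm{Spin}_n$ for $2\le n\le 6$. For other groups the class of a torsor need not be the product of the classes of the base and the group [9]. This difficulty goes back to the work of Behrend and Dhillon [1] on stacks of bundles.

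Formula (1.3) was proved by Bergh [2] for $\mathrm{PGL}_2$ and $\mathrm{PGL}_3$, under mild conditions on $k$. For $\mathrm{SO}_n$ in characteristic different from 2 it is due to Dhillon and Young [8] ($n$ odd) and to Talpo and Vistoli [18]. Scavia [17] showed that it fails for certain nonsplit tori.

An outstanding case is that of the split spin groups. Their classes are, by [1, Proposition 2.1],

$$\begin{aligned}\{\mathrm{Spin}_{2r+1}\}&=\{\mathrm{Sp}_{2r}\}=\mathbf L^{r^2}\prod_{i=1}^{r}(\mathbf L^{2i}-1),\\ \{\mathrm{Spin}_{2m}\}&=\mathbf L^{m^2-m}(\mathbf L^m-1)\prod_{i=1}^{m-1}(\mathbf L^{2i}-1).\end{aligned} \tag{1.4}$$

Pirisi and Talpo [16] proved (1.3) for $G_2$, $\mathrm{Spin}_7$ and $\mathrm{Spin}_8$ over fields of characteristic different from 2 that contain $\sqrt{-1}$. Over such fields they expect it to fail for $\mathrm{Spin}_n$ with $n\ge15$, and they relate this to the exponential growth of the essential dimension. That growth is the same in characteristic 2 [22]. To my knowledge the literature does not decide (1.3) for any $\mathrm{Spin}_n$ with $n\ge 9$, over any field.

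This paper settles the problem in characteristic 2, for all $n$. It makes no claim about other characteristics.

The method is as follows. Let $k$ have characteristic 2, and put $d=2^r$. For a $k$-algebra $A$ and $x=(x_1,\dots,x_r)\in A^r$ let

$$A_x=A[z_1,\dots,z_r]/(z_1^2-x_1,\dots,z_r^2-x_r). \tag{1.5}$$

The unit groups $A_x^\times$ form a smooth group scheme $U_r$ over $\mathbf A^r$. In characteristic 2 the Clifford relations are the relations of the Weyl algebra, and a spinor module is an invertible $A_x$-module with a flat connection. The flat connections form an affine space. In section 4 this reduces the problem to inverting the class of $U_r$ *relative to* $\mathbf A^r$.

If $A$ is a field, then $A_x$ is a local ring whose residue field has some degree $2^j$ over $A$. So one would like to say that its unit group has class $\mathbf L^d-\mathbf L^{d-2^j}$. But $j$ is not a constructible function on $\mathbf A^r$. For perfect $k$ it is $r$ at the generic point and $0$ at every closed point.

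Nevertheless, the Grothendieck ring of varieties over $\mathbf A^r$ contains idempotents that do the work of the missing strata. There is one idempotent $e_w$ for each word $w$ of length $r$ in two letters $\sigma,\rho$, and

$$\{U_r\}=\sum_w e_w\,(\mathbf L^d-\mathbf L^{d-2^{j(w)}}), \tag{1.6}$$

where $j(w)$ is the number of letters $\rho$ in $w$. The right hand side can be inverted term by term. Moreover, all the $e_w$ but one have class zero when the map to $\mathbf A^r$ is forgotten. This leads to the main theorem.

**Theorem**. Let $k$ be any field of characteristic 2. Then $\{B\mathrm{Spin}_n\}=\{\mathrm{Spin}_n\}^{-1}$ in $K_0(\mathrm{Stck}_k)$ for all $n\ge2$.

There is a parallel group of questions about motives and Chow rings. Totaro [21] asks for which $G$ the classifying space is mixed Tate. He shows that in general $CH^*(BG)$ can violate the Künneth formula, grow under field extension, and fail to be finitely generated. Among the nonspecial spin groups, Chow rings have been computed over $\mathbf C$ for $n=7,8$ [10, 14]. The geometric lemma behind (1.6) also gives the following.

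**Theorem**. Let $n\ge 2$ and let $k$ have characteristic 2. If $k$ is perfect, then for every closed embedding $\mathrm{Spin}_n\subset\mathrm{GL}_N$ the motive of $\mathrm{GL}_N/\mathrm{Spin}_n$ is mixed Tate with coefficients in $\mathbf Z$. For arbitrary $k$, the ring $CH^*(B\mathrm{Spin}_n)$ is finitely generated and independent of $k$, and

$$CH^*(B\mathrm{Spin}_n)\otimes CH^*(W)\cong CH^*(B\mathrm{Spin}_n\times W) \tag{1.7}$$

for every smooth $k$-variety $W$.

Both theorems are integral statements. The class formula would be easy if universal homeomorphisms were declared to be isomorphisms, and the statement on motives would be easy if 2 were inverted. Neither is done here. It is an open question whether universal homeomorphisms preserve classes in the Grothendieck ring; see [4].

**Acknowledgements**. The closest earlier work is that of Pirisi and Talpo [16]. The passage from odd to even $n$ below uses the stratification of the vector representation by orbits, as in [15, 16, 18]. The isogeny $\mathrm{SO}_{2r+1}\to\mathrm{Sp}_{2r}$ is Chevalley's. The description of modules over the Weyl algebra in positive characteristic by flat connections and their $p$-curvature is classical; see [3]. Proposition 3.4 is an inseparable analogue of the familiar fact that a multiplicative norm becomes additive modulo transfers; compare [19]. Testing the mixed Tate property of $BG$ on $\mathrm{GL}_N/G$, and deducing a Künneth formula from it, follow Totaro [21]. Because he inverts the characteristic in the coefficients of his motives, proofs of these two steps are included.

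## 2. Classes, Tate varieties, and Weil restriction.

Extension of scalars is a ring homomorphism on $K_0(\mathrm{Stck})$, so it suffices to prove the class formula over $\mathbf F_2$. From now on, unless stated otherwise, $k$ is a perfect field of characteristic 2 and all schemes are separated and of finite type over $k$.

2.1. *Classes.*

For a scheme $B$, let $K(B)$ be the Grothendieck ring of $B$-schemes. Its relations are $\{Y\}=\{Z\}+\{Y\setminus Z\}$ for closed subschemes $Z\subset Y$, and its product is the fibre product over $B$. In particular $\{Y\}=\{Y_{\rm red}\}$. Let $K'(B)$ be the localization of $K(B)$ at $\mathbf L$ and all $\mathbf L^j-1$. Forgetting the map to $B$ gives a $K_0(\mathrm{Stck}_k)$-linear map

$$\textstyle\int:K'(B)\to K_0(\mathrm{Stck}_k). \tag{2.1.1}$$

An *affine bundle* means a torsor under a vector bundle. Affine bundles, $\mathrm{GL}_m$-torsors and $\mathrm{Sp}_{2m}$-torsors are Zariski locally trivial. So for these the class of the total space is the class of the fibre times the class of the base.

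2.2. *Tate varieties.*

Let $DM_{gm}(k)$ be Voevodsky's category of geometric motives with integer coefficients [23]. Let $\mathcal T$ be the smallest full triangulated subcategory that contains all $\mathbf Z(i)$, $i\in\mathbf Z$, and is closed under direct summands. Call a smooth scheme $X$ *Tate* if $M(X)\in\mathcal T$. A point is Tate, and the following rules hold for smooth schemes.

(T1) If $E\to X$ is an affine bundle, then $E$ is Tate if and only if $X$ is.

(T2) If $Z\subset X$ is a smooth closed subscheme and two of $X$, $Z$, $X\setminus Z$ are Tate, then so is the third.

(T3) If $Y$ is Tate and $Y\to X$ has a section, then $X$ is Tate.

Here (T1) is homotopy invariance together with Mayer–Vietoris, and (T3) holds because $M(X)$ is a summand of $M(Y)$. Rule (T2) follows from the Gysin triangle

$$M(X\setminus Z)\to M(X)\to \bigoplus_i M(Z_i)(c_i)[2c_i],$$

where the $Z_i$ are the components of $Z$ and the $c_i$ are their codimensions. This triangle exists with integer coefficients over any perfect field [23, Proposition 3.5.4].

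2.2.1. **Lemma**. Let $X$ be smooth and quasi-projective, and let $E$ be a vector bundle of positive rank on $X$. Then $X$ is Tate if and only if the complement $E\setminus0$ of the zero section is Tate.

Proof. One direction is (T1) and (T2). Suppose that $E\setminus 0$ is Tate. By Jouanolou [11] there is an affine bundle over $X$ with affine total space. So by (T1) it may be assumed that $X$ is affine.

The locus in $E^{\oplus j}\setminus0$ where the first component vanishes is $E^{\oplus (j-1)}\setminus0$. Its complement is a vector bundle over $E\setminus 0$. By induction all the $E^{\oplus j}\setminus0$ are Tate. Since $X$ is affine, $E$ is generated by some finite number $j$ of global sections. These give a section of $E^{\oplus j}\setminus 0\to X$, and (T3) applies. ∎

2.2.2. **Lemma**. Let $X$ be smooth and quasi-projective, and let $P\to X$ be a torsor under $\mathrm{GL}_m$ or $\mathrm{Sp}_{2m}$. Then $P$ is Tate if and only if $X$ is.

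Proof. Use induction on $m$, the case $m=0$ being trivial. Let $E$ be the vector bundle associated with the standard representation. Let $X'$ be the scheme of pairs $(v,\varphi)\in E\times_XE^\vee$ with $\varphi(v)=1$. It is an affine bundle over $E\setminus0$, so it is Tate if and only if $X$ is. And $P\to X'$ is a torsor under $\mathrm{GL}_{m-1}$, respectively $\mathrm{Sp}_{2m-2}$. ∎

2.3. *Classifying stacks.*

For any closed subgroup scheme $G\subset\mathrm{GL}_N$, smooth or not, the quotient $\mathrm{GL}_N/G$ is smooth and quasi-projective. Say that $BG$ is *Tate* if $\mathrm{GL}_N/G$ is Tate. By Lemma 2.2.2 this does not depend on the embedding, because $(\mathrm{GL}_N\times\mathrm{GL}_{N'})/G$ is a torsor under a general linear group over both $\mathrm{GL}_N/G$ and $\mathrm{GL}_{N'}/G$.

2.3.1. **Proposition**. Let $G$ be an affine group scheme of finite type over $k$.

(i) Let $1\to G'\to G\to H\to1$ be exact, with $H=\mathrm{GL}_m$ or $H=\mathrm{Sp}_{2m}$. Then $\{BG'\}=\{H\}\{BG\}$, and $BG'$ is Tate if and only if $BG$ is.

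(ii) Let $G=W\rtimes G'$, where $W$ is a linear representation of $G'$. Then $\{BG'\}=\mathbf L^{\dim W}\{BG\}$, and $BG'$ is Tate if and only if $BG$ is.

(iii) Let $V$ be a representation of $G$. Suppose that $V\setminus0$ contains an invariant closed subscheme isomorphic to $G/G_1$, with complement isomorphic to $G/G_2$. Then
$$(\mathbf L^{\dim V}-1)\{BG\}=\{BG_1\}+\{BG_2\}.$$
If $BG_1$ and $BG_2$ are Tate, then so is $BG$.

Proof. Choose an embedding $G\subset \mathrm{GL}_N$ and use (1.2). The map $\mathrm{GL}_N/G'\to\mathrm{GL}_N/G$ is an $H$-torsor in case (i). In case (ii) it is an affine bundle with fibre $W$, because $G$ acts on $G/G'=W$ by affine transformations. For (iii), let $E$ be the vector bundle on $\mathrm{GL}_N/G$ associated with $V$. Then $E\setminus0$ contains $\mathrm{GL}_N/G_1$ as a closed subscheme, with complement $\mathrm{GL}_N/G_2$. This gives the three formulas. The other statements follow from (T1), (T2) and Lemmas 2.2.1 and 2.2.2. ∎

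2.4. *Weil restriction.*

For a scheme $B$ put $B^+=B\times\mathbf A^1$, with new coordinate $x$. Let $B^\sharp\to B^+$ be the cover $y^2=x$. It is finite and flat of degree 2, and it is a universal homeomorphism. Three schemes are attached to a $B$-scheme $Y$.

- $\mathbf TY=\operatorname{Spec}\operatorname{Sym}\Omega_{Y/B}$ is the relative tangent scheme. It is a $B$-scheme.
- $\mathbf SY=Y\times_BB^\sharp$, regarded as a $B^+$-scheme.
- $\mathbf RY$ is the Weil restriction of $Y\times_BB^\sharp$ from $B^\sharp$ to $B^+$.

Thus an $A$-point of $\mathbf RY$ is a triple

$$(b,x,u),\qquad b\in B(A),\quad x\in A,\quad u\in Y(A[z]/(z^2-x))\ \text{ lying over } b. \tag{2.4.1}$$

For Weil restriction in general see [6, 7.6]. The functor $\mathbf R$ preserves fibre products, open immersions, closed immersions and smooth morphisms. It turns vector bundles into vector bundles of twice the rank. Since $B^\sharp\to B^+$ is a universal homeomorphism, $\mathbf R$ also preserves open coverings. So $\mathbf RY$ exists for every $Y$, by gluing.

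If $x=y^2$, then $A[z]/(z^2-x)=A[z]/(z-y)^2$ is a ring of dual numbers. Hence

$$\mathbf RY\times_{B^+}B^\sharp=\mathbf S\mathbf TY. \tag{2.4.2}$$

The base schemes that will be used are $B_r=\mathbf A^r$, with coordinates $x_1,\dots,x_r$, so that $B_r^+=B_{r+1}$. Start over $B_0=\operatorname{Spec}k$ and apply $\mathbf R$ $r$ times. This gives the $B_r$-schemes

$$U_r=\mathbf R^r\mathbf G_m,\qquad P_{r,m}=\mathbf R^r\mathbf P^m. \tag{2.4.3}$$

In the notation (1.5), their $A$-points over $x\in A^r$ are $A_x^\times$ and $\mathbf P^m(A_x)$. The scheme $P_{r,m}$ is quasi-projective, since it is locally closed in the Grassmannian of rank $2^r$ quotients of the $A$-module $A_x^{m+1}$.

## 3. Idempotent decomposition.

Weil restriction does not respect the decomposition of a scheme into a closed part and an open part. There is a remainder. The following lemma says that on the remainder the square root of $x$ is a regular function.

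3.1. **Lemma**. Let $Z$ be a closed subscheme of a $B$-scheme $Y$, and put $N=(\mathbf TY|_Z)\setminus\mathbf TZ$. The projection $\varphi:\mathbf S\mathbf TY\to\mathbf RY$ of (2.4.2) restricts to a closed immersion

$$\mathbf SN\to\mathbf RY\setminus\mathbf RZ,$$

and the complement of its image is $\mathbf R(Y\setminus Z)$.

Proof. The map $\varphi$ is finite and a homeomorphism. By (2.4.2), the inverse images of $\mathbf RZ$ and $\mathbf R(Y\setminus Z)$ are $\mathbf S\mathbf TZ$ and $\mathbf S\mathbf T(Y\setminus Z)$. Now $\mathbf SN$ is closed in $\mathbf S\mathbf TY\setminus\mathbf S\mathbf TZ$, with complement $\mathbf S\mathbf T(Y\setminus Z)$. So the map in the statement is finite and has the required image. A finite monomorphism is a closed immersion, so it remains to prove injectivity on $A$-points.

An $A$-point of $\mathbf S\mathbf TY$ is a triple (2.4.1) together with $y\in A$ such that $y^2=x$. Let $I\subset A[z]/(z^2-x)$ be the ideal of $u^{-1}(Z)$. It depends only on $(b,x,u)$.

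The point lies in $\mathbf S(\mathbf TY|_Z)$ if and only if $I\subset(z-y)$. The ideal $(z-y)$ is a free $A$-module with basis $z-y$. So in that case $I=J\cdot(z-y)$ for an ideal $J\subset A$, and $J$ defines the inverse image of $\mathbf S\mathbf TZ$ in $\operatorname{Spec}A$. For a point of $\mathbf SN$ this inverse image is empty. Hence $J=A$ and $I=A\cdot(z-y)$. Then $z-y$ is the only element of $I$ in which $z$ has coefficient 1. So $y$ is determined by $(b,x,u)$. ∎

In $K(B^+)$ the lemma gives

$$\{\mathbf RY\}=\{\mathbf RZ\}+\{\mathbf R(Y\setminus Z)\}+\{\mathbf SN\}. \tag{3.2}$$

Put $\varepsilon=\{B^\sharp\}\in K(B^+)$. The diagonal of $B^\sharp\times_{B^+}B^\sharp$ is a closed subscheme with empty complement, so $\varepsilon^2=\varepsilon$. Define

$$\sigma\{Y\}=\{\mathbf SY\}=\varepsilon\{Y\times_BB^+\},\qquad \rho\{Y\}=(1-\varepsilon)\{\mathbf RY\}=\{\mathbf RY\}-\{\mathbf S\mathbf TY\}. \tag{3.3}$$

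The last equality is (2.4.2).

3.4. **Proposition**. The formulas (3.3) define additive and multiplicative maps $\sigma,\rho:K(B)\to K(B^+)$. For $a,a'\in K(B)$,

$$\sigma(1)+\rho(1)=1,\qquad \sigma(a)\rho(a')=0,\qquad \sigma(\mathbf La)=\mathbf L\,\sigma(a),\qquad\rho(\mathbf La)=\mathbf L^2\rho(a). \tag{3.5}$$

Proof. The map $\sigma$ is base change followed by multiplication with an idempotent. For $\rho$, the last term of (3.2) is a multiple of $\varepsilon$ and is therefore killed by $1-\varepsilon$. So $\rho$ respects the defining relations of $K(B)$. It is multiplicative because $\mathbf R$ preserves fibre products and $1-\varepsilon$ is idempotent. The formulas (3.5) follow from $\varepsilon(1-\varepsilon)=0$ and $\mathbf R\mathbf A^1_B=\mathbf A^2_{B^+}$. ∎

To integrate classes made with $\sigma$ and $\rho$, a supply of explicit schemes is needed. Call a $B_r$-scheme *elementary of type* $(a,b)$ if it is an affine space $\operatorname{Spec}k[s_1,\dots,s_a,t_1,\dots,t_b]$ whose map to $B_r$ has two properties:

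- all of $x_1,\dots,x_r$ lie in $k[s_1,\dots,s_a,t_1^2,\dots,t_b^2]$;
- each $s_i$ is equal to one of the $x_j$.

3.6. **Lemma**. Let $Y$ be elementary of type $(a,b)$ over $B_r$. Then $\Omega_{Y/B_r}$ is free of rank $b$. The $B_{r+1}$-schemes $\mathbf SY$, $\mathbf S\mathbf TY$ and $\mathbf RY$ are elementary, of types $(a,b+1)$, $(a,2b+1)$ and $(a+1,2b)$ respectively.

Proof. The $dx_j$ generate the same submodule of $\Omega_{Y/k}$ as the $ds_i$. So the $dt_i$ form a basis of $\Omega_{Y/B_r}$, and $\mathbf TY=Y\times\mathbf A^b$ is elementary of type $(a,2b)$. The operation $\mathbf S$ adjoins a coordinate $y$ with $x_{r+1}=y^2$. This gives the first two types.

Write $x=x_{r+1}$. An $A$-point of $\mathbf RY$ consists of $x\in A$ and elements $s_i,t_i\in A[z]/(z^2-x)$ such that $x_j(s,t)\in A$ for $j\le r$. This forces $s_i\in A$. It imposes no condition on $t_i=t_i'+t_i''z$, because

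$$t_i^2=(t_i')^2+x\,(t_i'')^2\in A.$$

So $\mathbf RY$ is elementary, with coordinates $s_1,\dots,s_a,x$ of the first kind and $t_i',t_i''$ of the second kind. ∎

For a word $w$ of length $r$ in the letters $\sigma,\rho$, define $e_w\in K(B_r)$ by the recursion

$$e_\emptyset=1,\qquad e_{\sigma w}=\sigma(e_w),\qquad e_{\rho w}=\rho(e_w). \tag{3.7}$$

Let $j(w)$ be the number of letters $\rho$ in $w$.

3.8. **Theorem** (Idempotent decomposition theorem). Let $r\ge0$ and $d=2^r$, and let $w$ run over the words of length $r$.

(i) The $e_w$ are orthogonal idempotents in $K(B_r)$ with sum 1.

(ii) $\{U_r\}=\sum_w e_w(\mathbf L^d-\mathbf L^{d-2^{j(w)}})$ in $K(B_r)$.

(iii) $\int e_w=\mathbf L^r$ if $w=\sigma\cdots\sigma$, and $\int e_w=0$ otherwise.

Proof. Statement (i) follows from Proposition 3.4 by induction on $r$.

For $r=0$, statement (ii) says that $\{\mathbf G_m\}=\mathbf L-1$. The scheme $U_r$ is open in $\mathbf A^d\times B_r$, so $\mathbf TU_r=U_r\times\mathbf A^d$. By (3.3) there is therefore the recursion formula

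$$\{U_{r+1}\}=\mathbf L^d\sigma\{U_r\}+\rho\{U_r\}. \tag{3.9}$$

By (3.5), a term $e_w(\mathbf L^d-\mathbf L^{d-2^j})$ of $\{U_r\}$ contributes

$$e_{\sigma w}(\mathbf L^{2d}-\mathbf L^{2d-2^j})+e_{\rho w}(\mathbf L^{2d}-\mathbf L^{2d-2^{j+1}})$$

to the right hand side of (3.9). This proves (ii).

By (3.3) and Lemma 3.6, each $e_w$ is an integral linear combination of classes of elementary schemes. If $Y$ is elementary of type $(a,b)$, then $\mathbf RY$ and $\mathbf S\mathbf TY$ are both affine spaces of dimension $a+2b+1$ over $k$. So $\int\rho\{Y\}=0$, and hence $\int e_{\rho w}=0$ for every $w$. Also $\int e_{\sigma w}=\mathbf L\int e_w$. This proves (iii). ∎

3.10. **Corollary**. The class $\{U_r\}$ is invertible in $K'(B_r)$, and

$$\int\{U_r\}^{-1}=\frac{\mathbf L^r}{\mathbf L^{d-1}(\mathbf L-1)}. \tag{3.11}$$

Proof. By Theorem 3.8 (i) and (ii), the inverse is $\sum_we_w(\mathbf L^d-\mathbf L^{d-2^{j(w)}})^{-1}$. Now apply (iii). ∎

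For motives, cancellation in a Grothendieck ring is not enough. Instead, Lemma 3.1 is used to build $P_{r,m}$ out of smooth pieces.

3.12. **Theorem**. The scheme $P_{r,m}$ is Tate for all $r,m\ge0$.

Proof. Call a $B_r$-scheme *admissible* if it has a smooth $B_r$-morphism to an elementary scheme. An admissible scheme $Y$ is smooth over $k$. By Lemma 3.6 the sheaf $\Omega_{Y/B_r}$ is locally free, so $\mathbf TY$ is a vector bundle over $Y$. By the same lemma $\mathbf SY$ and $\mathbf RY$ are admissible.

Let $\mathcal D_r$ be the smallest class of $B_r$-schemes, closed under isomorphism, that obeys the following rules.

(D1) Elementary schemes are in $\mathcal D_r$.

(D2) A vector bundle over a member of $\mathcal D_r$ is in $\mathcal D_r$.

(D3) If $Z\subset Y$ is a closed subscheme and $Y,Z\in\mathcal D_r$, then $Y\setminus Z\in\mathcal D_r$.

(D4) If $Y$ is admissible, $Z\subset Y$ is a closed subscheme, and $Z,\ Y\setminus Z\in\mathcal D_r$, then $Y\in\mathcal D_r$.

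All members of $\mathcal D_r$ are admissible, hence smooth over $k$. By (T1) and (T2) they are Tate. Also $\mathbf P^m\in\mathcal D_0$ by (D1) and (D4). So it suffices to show that $\mathbf R$ maps $\mathcal D_r$ into $\mathcal D_{r+1}$.

The operation $\mathbf S$ turns each instance of one of the four rules into an instance of the same rule. So $\mathbf S$ maps $\mathcal D_r$ into $\mathcal D_{r+1}$. For $\mathbf R$, use induction on the number of rules needed to construct a member. Rules (D1) and (D2) are preserved by Lemma 3.6 and section 2.4.

In the situation of (D3) or (D4), one has $Z\in\mathcal D_r$ and $Y$ admissible. So $\mathbf TZ\subset\mathbf TY|_Z$ are both vector bundles over $Z$. Hence the scheme $N$ of Lemma 3.1 is in $\mathcal D_r$, and $\mathbf SN\in\mathcal D_{r+1}$. By induction $\mathbf RZ\in\mathcal D_{r+1}$. Put $Y'=\mathbf RY\setminus\mathbf RZ$. This scheme is admissible. By Lemma 3.1 it contains $\mathbf SN$ as a closed subscheme, with complement $\mathbf R(Y\setminus Z)$.

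In case (D3), $\mathbf RY\in\mathcal D_{r+1}$ by induction. Two applications of (D3) show that first $Y'$ and then $\mathbf R(Y\setminus Z)$ is in $\mathcal D_{r+1}$. In case (D4), $\mathbf R(Y\setminus Z)\in\mathcal D_{r+1}$ by induction. Two applications of (D4) show that first $Y'$ and then $\mathbf RY$ is in $\mathcal D_{r+1}$. ∎

## 4. The classifying stack of $\mathrm{Spin}_n$.

Fix $r\ge1$ and $d=2^r$. Two varieties of matrices connect section 3 with $\mathrm{Spin}_{2r+1}$.

An $A$-point of $Q_r$ consists of $x\in A^r$ and commuting matrices $z_1,\dots,z_r\in M_d(A)$ with $z_i^2=x_i$, such that $A^d$ is an invertible $A_x$-module. The last condition is equivalent to $A^d$ being locally cyclic over $A_x$, so it is open. Thus $Q_r$ is a quasi-affine $B_r$-scheme. Since $\operatorname{Spec}A_x\to\operatorname{Spec}A$ is a homeomorphism, an invertible $A_x$-module is free Zariski locally on $\operatorname{Spec}A$.

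An $A$-point of $X_r$ is a tuple $(z_1,\dots,z_r,w_1,\dots,w_r)$ of matrices in $M_d(A)$ with

$$[z_i,z_j]=[w_i,w_j]=0,\qquad[w_i,z_j]=\delta_{ij},\qquad z_i^2,\ w_i^2\in A\cdot1. \tag{4.1}$$

There is a base point $\xi^0\in X_r(k)$. For it, identify $k^d$ with $k[z_1,\dots,z_r]/(z_1^2,\dots,z_r^2)$, let $z_i$ act by multiplication, and let $w_i$ act by $\partial_i=\partial/\partial z_i$.

4.2. **Lemma**. The scheme $Q_r$ is smooth and Tate, and in $K_0(\mathrm{Stck}_k)$

$$\{Q_r\}=\{\mathrm{GL}_d\}\,\frac{\mathbf L^r}{\mathbf L^{d-1}(\mathbf L-1)}. \tag{4.3}$$

Proof. Let $\widetilde Q$ classify points of $Q_r$ together with a generator $v$ of the $A_x$-module $A^d$. Then $\widetilde Q\to Q_r$ is a Zariski locally trivial torsor under $U_r\times_{B_r}Q_r$. Giving $(z,v)$ over a fixed $x$ is the same as giving an $A$-linear isomorphism $A_x\to A^d$. So $\widetilde Q\cong B_r\times\mathrm{GL}_d$ over $B_r$. It follows that $Q_r$ is smooth, and that

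$$\{U_r\}\{Q_r\}=\{\mathrm{GL}_d\}\quad\text{in }K(B_r).$$

Now (4.3) follows from Corollary 3.10.

Let $Q'$ classify points of $Q_r$ together with $d$ vectors that generate $A^d$ over $A_x$. A point of $P_{r,d-1}$ is an invertible $A_x$-module with $d$ generators. Such a module is locally free of rank $d$ over $A$, and a lift of the point to $Q'$ is the choice of an $A$-basis. So $Q'\to P_{r,d-1}$ is a $\mathrm{GL}_d$-torsor, and $Q'$ is Tate by Theorem 3.12 and Lemma 2.2.2. The standard basis of $A^d$ gives a section of $Q'\to Q_r$. By (T3), $Q_r$ is Tate. ∎

For Clifford groups in arbitrary characteristic see [12, §23] and [7, Appendix C]. Let $V=ke_0\perp V_0$, where $q(e_0)=1$ and $V_0$ is hyperbolic of dimension $2r$. The special Clifford group $\Gamma$ is the group scheme of units $g$ in the even Clifford algebra $C_0(V)$ such that $gVg^{-1}=V$. There are exact sequences

$$1\to\mathrm{Spin}_{2r+1}\to\Gamma\to\mathbf G_m\to1,\qquad 1\to\mathbf G_m\to\Gamma\to\mathrm{SO}_{2r+1}\to1. \tag{4.4}$$

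In characteristic 2 the line $ke_0$ is the radical of the polar form. The action on $V/ke_0$ gives the special isogeny $\mathrm{SO}_{2r+1}\to\mathrm{Sp}_{2r}$. So there is an exact sequence

$$1\to\Delta\to\Gamma\to\mathrm{Sp}_{2r}\to1, \tag{4.5}$$

where $\Delta$ is the nonreduced subgroup scheme acting trivially on $V/ke_0$.

The element $e_0$ is central in $C(V)$, and $e_0^2=1$. The map $v\mapsto e_0v$ induces an isomorphism $C(V_0)\cong C_0(V)$. In characteristic 2 the defining relations of $C(V_0)$, in a hyperbolic basis, are (4.1) with $z_i^2=w_i^2=0$. So $\xi^0$ identifies the central simple algebra $C(V_0)$ with $M_d(k)$. In this way $\Gamma\subset\mathrm{GL}_d$ becomes the normalizer of the span $e_0V$ of $1,\xi^0_1,\dots,\xi^0_{2r}$, and

$$\Delta(A)=\{g\in\mathrm{GL}_d(A):\ g\xi_i^0g^{-1}-\xi^0_i\in A\cdot1\ \text{ for } i=1,\dots,2r\}. \tag{4.6}$$

4.7. **Lemma**. The scheme $X_r$ is a $\mathbf G_a^{2r}$-torsor over $\mathrm{GL}_d/\Delta$, and an affine bundle of rank $d-1+r$ over $Q_r$.

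Proof. The group $\mathbf G_a^{2r}\times\mathrm{GL}_d$ acts on $X_r$ by $\xi_i\mapsto g\xi_ig^{-1}+c_i$. The relations (4.1) are preserved because $(\xi_i+c_i)^2=\xi_i^2+c_i^2$.

Take $\xi\in X_r(A)$. After adjoining square roots of the scalars $\xi_i^2$, which is a faithfully flat extension, a translation makes all $\xi_i^2$ zero. Then $\xi$ defines an $A$-algebra homomorphism $M_d(A)=C(V_0)\otimes A\to M_d(A)$. By the Skolem–Noether theorem this is Zariski locally an inner automorphism. So the orbit map of $\xi^0$ is an epimorphism of fppf sheaves. By (4.6), the stabilizer of $\xi^0$ projects isomorphically onto $\Delta$. Hence

$$X_r=(\mathbf G_a^{2r}\times\mathrm{GL}_d)/\Delta,$$

which proves the first statement.

The property that $A^d$ is an invertible $A_x$-module holds at $\xi^0$. It is preserved by the group action and is fppf local. So forgetting the $w_i$ defines a morphism $X_r\to Q_r$.

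To find its fibres, work locally on $Q_r$ and identify $A^d$ with $A_x$. The $A$-derivations $\partial_i$ are well defined on $A_x$. They commute and have square zero. The solutions of $[w_i,z_j]=\delta_{ij}$ are $w_i=\partial_i+a_i$ with $a_i\in A_x$, and for these

$$[w_i,w_j]=\partial_ia_j-\partial_ja_i,\qquad w_i^2=a_i^2+\partial_ia_i. \tag{4.8}$$

So the $w_i$ commute if and only if the form $\sum a_i\,dz_i$ is closed. In that case $w_i^2$ is automatically a scalar. Indeed $a_i^2\in A$, and $\partial_j\partial_ia_i=\partial_i^2a_j=0$ for all $j$, so that $\partial_ia_i\in A$.

Thus $X_r\to Q_r$ is a torsor under the module of closed forms in $\Omega^1_{A_x/A}$. The de Rham complex of $A_x$ over $A$ is the tensor product of $r$ copies of

$$A\oplus Az\to A\,dz\oplus Az\,dz,\qquad 1\mapsto0,\quad z\mapsto dz.$$

As a complex of $A$-modules it is defined over $k$ and does not depend on $x$. Its $H^0$ has rank 1 and its $H^1$ has rank $r$. So the closed 1-forms form a trivial vector bundle of rank $d-1+r$. ∎

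4.9. **Proposition**. For $r\ge1$, the stack $B\mathrm{Spin}_{2r+1}$ is Tate, and $\{B\mathrm{Spin}_{2r+1}\}=\{\mathrm{Spin}_{2r+1}\}^{-1}$.

Proof. By Lemmas 4.2 and 4.7 and rule (T1), $\mathrm{GL}_d/\Delta$ is Tate. The same two lemmas give

$$\mathbf L^{2r}\{\mathrm{GL}_d\}\{B\Delta\}=\{X_r\}=\mathbf L^{d-1+r}\{Q_r\}=\frac{\mathbf L^{2r}\{\mathrm{GL}_d\}}{\mathbf L-1}.$$

So $\{B\Delta\}=(\mathbf L-1)^{-1}$. Apply Proposition 2.3.1 (i) to (4.5) and to the first sequence in (4.4). It shows that $B\Gamma$ and $B\mathrm{Spin}_{2r+1}$ are Tate, and that

$$\{B\mathrm{Spin}_{2r+1}\}=(\mathbf L-1)\{B\Gamma\}=(\mathbf L-1)\{B\Delta\}\{\mathrm{Sp}_{2r}\}^{-1}=\{\mathrm{Sp}_{2r}\}^{-1}.$$

By (1.4) this is $\{\mathrm{Spin}_{2r+1}\}^{-1}$. ∎

For even $n$, let $V$ now be hyperbolic of dimension $2m$, with hyperbolic basis $e_1,f_1,\dots,e_m,f_m$ and polar form $\beta$. For a unit $c$, let $t_c$ be the similitude $e_i\mapsto e_i$, $f_i\mapsto cf_i$. It acts on $C_0(V)$ by $vv'\mapsto c^{-1}t_c(v)t_c(v')$, and hence on $\mathrm{Spin}_{2m}$. Put

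$$H_m=\mathrm{Spin}_{2m}\rtimes\mathbf G_m. \tag{4.10}$$

Then $V$ is a representation of $H_m$, in which $c$ acts by $t_c$.

4.11. **Lemma**. Let $m\ge2$. As schemes with $H_m$-action,

$$\{v\ne0:\ q(v)=0\}\cong H_m/(W\rtimes H_{m-1}),\qquad\{v:\ q(v)\neq0\}\cong H_m/\mathrm{Spin}_{2m-1},$$

where $W$ is a linear representation of $H_{m-1}$ of dimension $2m-2$.

Proof. This is standard, but the scheme structures need checking in characteristic 2. By Witt's theorem, $\mathrm O(V)$ is transitive on the geometric points of each level set of $q$ in $V\setminus0$. Since $m\ge 2$, each stabilizer contains a reflection. So $\mathrm{SO}(V)$ is transitive as well.

The level sets are smooth, with tangent space $v^\perp$ at $v$. The Lie algebra of $\mathrm{SO}(V)$ contains the maps $u\mapsto\beta(u,a)a'-\beta(u,a')a$. If $\beta(v,a)=1$ and $a'\in v^\perp$, such a map sends $v$ to $a'$. So the orbit maps onto the level sets are smooth, and the stabilizers in $\mathrm{SO}(V)$ are smooth. They can therefore be identified on geometric points.

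Let $V'$ be the span of the $e_i,f_i$ with $i<m$. The stabilizer of $e_m$ in $\mathrm{SO}(V)$ is the semidirect product of the group of Eichler transformations with $\mathrm{SO}(V')$. Its inverse image in $\mathrm{Spin}(V)$ is $W\rtimes\mathrm{Spin}(V')$, where $W=\{1+e_mv':v'\in V'\}$. Since $t_c$ fixes $e_m$, the stabilizer in $H_m$ is $W\rtimes H_{m-1}$.

Now let $v=e_m+f_m$. Then $v^\perp=kv\perp V'$ is the split form of dimension $2m-1$. The subgroup $\mathrm{Spin}(v^\perp)\subset\mathrm{Spin}(V)$ fixes $v$, contains the kernel $\mu_2$ of the map to $\mathrm{SO}(V)$, and induces all isometries of $v^\perp$ over $\bar k$. The only nontrivial isometry of $V$ that is the identity on $v^\perp$ is the reflection in $v$, which is not in $\mathrm{SO}(V)$. So the stabilizer of $v$ in $\mathrm{SO}(V)$ is $\mathrm{Spin}(v^\perp)/\mu_2$, and the stabilizer in $\mathrm{Spin}(V)$ is $\mathrm{Spin}(v^\perp)$. Finally, $t_c$ multiplies $q$ by $c$. This gives the second isomorphism. ∎

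The main theorem can now be proved.

4.12. **Theorem**. For all $n\ge2$, the stack $B\mathrm{Spin}_n$ is Tate, and $\{B\mathrm{Spin}_n\}=\{\mathrm{Spin}_n\}^{-1}$. The equality holds over every field of characteristic 2.

Proof. For odd $n$ this is Proposition 4.9. For $n=2m$ use induction on $m$. The case $\mathrm{Spin}_2=\mathbf G_m$ is clear, so let $m\ge2$.

Write $b_n=\{B\mathrm{Spin}_n\}$ and $g_n=\{\mathrm{Spin}_n\}$. By Proposition 2.3.1 (i), $b_{2m}=(\mathbf L-1)\{BH_m\}$, and $BH_m$ is Tate if and only if $B\mathrm{Spin}_{2m}$ is. Lemma 4.11 and Proposition 2.3.1 (ii), (iii) now show that $B\mathrm{Spin}_{2m}$ is Tate, and that

$$(\mathbf L^{2m}-1)\,b_{2m}=\mathbf L^{2-2m}\,b_{2m-2}+(\mathbf L-1)\,b_{2m-1}. \tag{4.13}$$

By (1.4),

$$\frac{g_{2m}}{g_{2m-2}}=\mathbf L^{2m-2}(\mathbf L^m-1)(\mathbf L^{m-1}+1),\qquad\frac{g_{2m}}{g_{2m-1}}=\mathbf L^{m-1}(\mathbf L^m-1).$$

Multiply (4.13) by $g_{2m}$, and use $b_{2m-2}=g_{2m-2}^{-1}$ and $b_{2m-1}=g_{2m-1}^{-1}$. The right hand side becomes

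$$(\mathbf L^m-1)\big(\mathbf L^{m-1}+1+(\mathbf L-1)\mathbf L^{m-1}\big)=\mathbf L^{2m}-1.$$

Since $\mathbf L^{2m}-1$ is invertible, $b_{2m}g_{2m}=1$. The equality over an arbitrary field of characteristic 2 follows by extension of scalars from $\mathbf F_2$. ∎

4.14. **Corollary**. In characteristic 2, formula (1.3) holds for every split reductive group $G$ whose derived group $G'$ is simply connected with all simple factors of type $A$, $B$, $C$ or $D$.

Proof. The group $G'$ is a product of special groups and spin groups, so (1.3) holds for $G'$. The quotient $T=G/G'$ is a split torus. So $\{BG'\}=\{T\}\{BG\}$ by Proposition 2.3.1 (i), and $\{G\}=\{T\}\{G'\}$ by the Bruhat decomposition. ∎

The Tate property in Theorem 4.12 has the following consequence, which is proved in the appendix.

4.15. **Theorem**. Let $G=\mathrm{Spin}_n$ with $n\ge2$, and let $k$ be any field of characteristic 2.

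(i) $CH^*(BG_{\mathbf F_2})\to CH^*(BG_k)$ is an isomorphism.

(ii) $CH^*(BG_k)\otimes CH^*(W)\to CH^*(BG_k\times W)$ is an isomorphism for every smooth $k$-variety $W$.

(iii) $CH^*(BG_k)$ is a finite module over the subring generated by the Chern classes of any faithful representation. In particular it is a finitely generated ring.

## Appendix

A.1. *Chow groups of Tate varieties.*

Let $k$ be perfect. For smooth $W$, write $H^{a,b}(W)=\mathrm{Hom}(M(W),\mathbf Z(b)[a])$. Then $H^{2b,b}(W)=CH^b(W)$, and $H^{a,b}(W)=0$ if $a>2b$ or $b<0$. These facts hold with integer coefficients; see [13, Lecture 19] and the cancellation theorem [24].

A.1.1. **Lemma**. Let $X$ be Tate. Then $CH^*(X)$ is a finitely generated abelian group, and $CH^*(X)\otimes CH^*(W)\to CH^*(X\times W)$ is an isomorphism for every smooth $W$.

Proof. Let $\mathcal P\subset\mathcal T$ consist of the finite sums of objects $\mathbf Z(i)[2i]$. It is equivalent to the category of finitely generated graded free abelian groups, and $\mathrm{Hom}(P,P'[s])=0$ for $P,P'\in\mathcal P$ and $s>0$. By Bondarko [5, Theorem 4.3.2], $\mathcal T$ has a bounded weight structure with heart $\mathcal P$.

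Let $\mathcal T_+$ be the closure of the objects $P[s]$, with $P\in\mathcal P$ and $s\ge0$, under extensions and summands. Define $\mathcal T_-$ in the same way with $s<0$. The weight structure provides two kinds of triangles.

- Each $D\in\mathcal T$ lies in a triangle $D_-\to D\to D_+$ with $D_\pm\in\mathcal T_\pm$.
- Each $D\in\mathcal T_+$ lies in a triangle $D'\to P\to D$ with $P\in\mathcal P$ and $D'\in\mathcal T_+$.

Objects of $\mathcal T$ have duals in $\mathcal T$. Take $D=M(X)^\vee$. For $P\in\mathcal P$ and $s>0$, the group $\mathrm{Hom}(P[-s],D)$ is a sum of groups $H^{2j+s,j}(X)$, so it is zero. Hence $D_-\to D$ is zero. So $D$ is a summand of $D_+$ and lies in $\mathcal T_+$. Choose triangles

$$D_1\to P_0\to D,\qquad D_2\to P_1\to D_1,\qquad P_i\in\mathcal P,\quad D_i\in\mathcal T_+.$$

Put $F_W(E)=\bigoplus_j\mathrm{Hom}(M(W),E(j)[2j])$ for $E\in\mathcal T$. Then $F_W(E[1])=0$ for $E\in\mathcal T_+$. So the two triangles give an exact sequence

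$$F_W(P_1)\to F_W(P_0)\to F_W(D)=CH^*(X\times W)\to0. \tag{A.1.2}$$

For $W=\operatorname{Spec}k$ this is a finite presentation of $CH^*(X)$. The natural map $F_{\operatorname{Spec}k}(E)\otimes CH^*(W)\to F_W(E)$ is an isomorphism for $E\in\mathcal P$. By (A.1.2) and right exactness of the tensor product, it is an isomorphism for $E=D$. ∎

A.2. *Proof of Theorem 4.15.*

Choose $G\subset\mathrm{GL}_N$ over $\mathbf F_2$. Let $I_m$ be the scheme of injective linear maps $\mathbf A^N\to\mathbf A^{N+m}$. It is open in a representation of $G$, with complement of codimension $m+1$, and $G$ acts freely on it. Put $X=I_m/G$. By the definition of the Chow ring of a classifying space [20],

$$CH^i(BG\times W)=CH^i(X\times W)\qquad\text{for } i\le m. \tag{A.2.1}$$

In the chain

$$\mathrm{GL}_{N+m}/G\to\mathrm{GL}_{N+m}/(G\times\mathrm{GL}_m)\to X,$$

the first map is a $\mathrm{GL}_m$-torsor. The second is an affine bundle, whose fibre consists of the complements to the image of an injective map. So $X$ is Tate by Theorem 4.12. By Lemma A.1.1,

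$$CH^*(X)\otimes CH^*(W)\cong CH^*(X\times_{\mathbf F_2}W) \tag{A.2.2}$$

for every smooth $W$ of finite type over $\mathbf F_2$.

A smooth variety over a finitely generated field of characteristic 2 is the generic fibre of a smooth morphism between smooth $\mathbf F_2$-varieties. Passing to the limit over open subsets of the base gives (A.2.2) for such $W$. Passing to the limit over finitely generated subfields then gives (A.2.2) for smooth varieties over any field $k$ of characteristic 2. In view of (A.2.1), the case $W=\operatorname{Spec}k$ proves (i), and the general case then proves (ii).

For (iii), first let $c_1,\dots,c_N$ be the Chern classes of the chosen representation. Since $\mathrm{GL}_N/G\to BG$ is its frame bundle,

$$CH^*(BG)/(c_1,\dots,c_N)=CH^*(\mathrm{GL}_N/G); \tag{A.2.3}$$

see [20, §14]. The same formula holds over $k$ for any faithful representation defined over $k$. Its right hand side vanishes in degrees above $\dim\mathrm{GL}_N/G$. Each $CH^i(BG_k)$ is finitely generated, by (i), (A.2.1) and Lemma A.1.1. So the left hand side of (A.2.3) is a finitely generated abelian group. By induction on the degree, homogeneous lifts of its generators generate $CH^*(BG_k)$ as a module over the Chern classes. ∎
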